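\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Polarized image of equatorial emission in horizonless spacetimes: exact inversion and the detection of a wormhole throat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inverse problem for the linear polarization of a thin synchrotron emitting disk in static spherically symmetric spacetime. The metric, the magnetic field, the fluid velocity and the emissivity are all treated as unknown functions of the radius. We prove that the polarization direction in the direct image of an inclined disk determines the metric on the disk up to a conformal factor, together with the direction of the magnetic field. The polarized intensity then determines the velocity. The result holds under a lensing condition satisfied by the Schwarzschild black hole and by every Keplerian disk beyond a wormhole throat. In particular, no analytic wormhole reproduces the direct image of a rotating Schwarzschild disk, whatever its plasma. For equatorial and vertical fields the inversion is given in closed form. The conformal ambiguity cannot be removed: every double-disk wormhole has a black hole twin with identical polarized images of all orders. The twin, however, cannot have a freely orbiting disk. If a Keplerian disk lies beyond a throat, any model with the same direct image either contains a throat or holds its fluid up by a force larger than the fluid's weight.
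\end{abstract}

\section{Introduction}

The Event Horizon Telescope has resolved the linear polarization of M87* on the scale of its gravitational radius \cite{EHT}. Such images depend on the spacetime geometry, but also on a magnetic field and a flow which are poorly known. A feature of the image is therefore evidence for an exotic compact object only if no change of the plasma around a black hole can produce it.

A convenient setting for this question is the model of a magnetized equatorial ring \cite{Narayan,Gelles}. Delijski, Gyulchev, Nedkova and Yazadjiev \cite{DGNY} applied it to a one-parameter family of traversable wormholes with several fixed magnetic fields. At small inclination they found wormholes whose direct images differ from the Schwarzschild ones by less than $4\%$. The indirect images and the radiation crossing the throat showed much larger differences, and were proposed as signatures of horizonless objects. Later studies treated naked singularities \cite{Naked}, regular compact objects \cite{Regular}, and flows crossing the throat of a rotating wormhole \cite{Wang}. All these works compare numerical images for prescribed metrics and prescribed plasma. They leave open whether a different plasma could make the agreement exact, or could imitate the proposed signatures.

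Analytical work has mainly addressed the forward problem. Formulas for the observed polarization are available in the Schwarzschild spacetime \cite{Narayan,Loktev} and, with approximate light bending, in other spherical geometries \cite{Claros}. Relations which are insensitive to the plasma are known for the high-order images in the photon ring \cite{Himwich,Salehi}. A simultaneous parametric fit of the metric and the emissivity to the total intensity was studied in \cite{Lara}, where degeneracies between the two were found.

Our aim is to decide what the polarized image determines when neither the metric nor the plasma is prescribed. The main result is a uniqueness theorem (Theorem \ref{th:unique}). It shows that the direct image alone fixes the conformal geometry on the disk, for any orientation of the magnetic field. We complement it with explicit inversion formulas (Theorem \ref{th:line}), an exact degeneracy which shows that the conformal factor is invisible (Theorem \ref{th:twin}), and a criterion for the presence of a throat (Theorem \ref{th:throat}). To our knowledge the uniqueness theorem, the inversion formulas and the criterion are new. We make use of several known ideas: the optical geometry and the reversal of the centrifugal force \cite{Abramowicz}, the transport of the polarization relative to the plane of the ray \cite{Pineault,Loktev}, the conformal invariance of light propagation, and the layer-stripping method of inverse problems.

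Section 2 introduces the geometries and their light rays. Section 3 gives the observed polarization and its explicit inversion. The uniqueness, the degeneracy and the throat criterion are established in section 4, and their scope is discussed in section 5. Two lemmas are proved in the appendix.

\section{Static traversable wormholes and their optical geometry}

We write a static spherically symmetric metric as
\begin{equation}\label{metric}
ds^2=N^2(\rho)\left[-dt^2+d\rho^2+h^2(\rho)\left(d\theta^2+\sin^2\theta\,d\phi^2\right)\right].
\end{equation}
The functions $N$ and $h$ are smooth and positive on an interval $(\rho_-,\infty)$. The observer is at $\rho\to\infty$, where $N\to1$ and $h'\to1$. The areal radius is $R=Nh$, and the \emph{optical radius} $h$ describes the conformal geometry. A photon sphere is a critical point of $h$, while a throat is a local minimum of $R$.

This class includes black hole exteriors, stars and naked singularities. For a traversable wormhole $\rho_-=-\infty$, and at that end $N$ has a positive limit and $h'\to-1$.

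The wormholes of \cite{DGNY} are Morris--Thorne geometries \cite{MT} with $N=\exp(-1/r-q/r^2)$ and $g_{rr}=(1-1/r)^{-1}$. Here $r=R$ is measured in units of the throat radius, and $q\geq0$ is the redshift parameter. For these wormholes and for the Schwarzschild black hole we have
\begin{equation}\label{examples}
h'_{\rm WH}=\pm\sqrt{1-\frac1r}\left(1-\frac1r-\frac{2q}{r^2}\right),\qquad
h'_{\rm Sch}=\frac{1-3M/r}{\sqrt{1-2M/r}},
\end{equation}
where the upper sign refers to the observer's side of the throat.

We trace a ray with impact parameter $b>0$ backwards from the observer, and parameterize it by the angle $\psi$ swept around the center. Let $\alpha\in(0,\pi)$ be the angle between the photon momentum and the direction of increasing $\rho$ in the static frame. The null geodesic equations are
\begin{equation}\label{rays}
b=h\sin\alpha,\qquad \partial_\psi\rho=-h\cot\alpha,\qquad \partial_\psi\alpha=h'.
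\end{equation}
It is useful to introduce the variable $s$ by
\begin{equation}\label{s}
e^{s}=\cot\frac{\alpha}{2},\qquad\text{so that}\qquad h=b\cosh s,\qquad \cot\alpha=\sinh s.
\end{equation}

A backward ray has at most one turning point, after which it returns to infinity with $\cos\alpha<0$. Hence the points with $\cos\alpha>0$ are exactly those with $\psi=\Psi(\rho,b)$ and $b<m(\rho)=\min_{[\rho,\infty)}h$, where
\begin{equation}\label{Psi}
\Psi(\rho,b)=\int_\rho^\infty\frac{b\,d\rho'}{h\sqrt{h^2-b^2}}
=\sum_{k=0}^\infty\binom{2k}{k}\frac{b^{2k+1}}{4^k}\int_\rho^\infty\frac{d\rho'}{h^{2k+2}}.
\end{equation}
This function increases with $b$, and the series has radius of convergence $m(\rho)$.

Note that $\Psi$ depends only on the distribution of the values of $h$ outside $\rho$, and not on their order. The same ambiguity is known in seismology \cite{GM}. It disappears if $h$ is assumed monotonic, but that assumption excludes disks beyond a photon sphere. We will see that the polarization resolves it on the disk.

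We call the equatorial ring at radius $\rho$ \emph{regular} if one of the following holds:
\begin{itemize}
\item[(a)] the minimum of $h$ on $[\rho,\infty)$ is attained at a photon sphere;
\item[(b)] there is a photon sphere $\rho_c<\rho$ such that $h$ is real-analytic and $0<h'\leq1$ on $(\rho_c,\infty)$.
\end{itemize}
By eq.~(\ref{examples}), every ring is regular in the Schwarzschild exterior and on both sides of the wormholes of \cite{DGNY}. Condition (b) applies outside the outermost photon sphere, and (a) applies elsewhere. In any spacetime (\ref{metric}), a ring with $h'<0$ satisfies (a).

\section{Polarized image of an equatorial emitting disk in static spherically symmetric spacetime}

A \emph{disk} is the set of equatorial rings filling an interval $[\rho_{\rm in},\rho_{\rm out}]$ of positive length. Each ring radiates as in \cite{Narayan,DGNY}. In the static orthonormal frame $(e_r,e_\phi,e_z)$, with $e_r$ pointing towards increasing $\rho$, the fluid has velocity $v=(v_r,v_\phi,0)$ and Lorentz factor $\gamma$. The magnetic field $B\neq0$ has any orientation. The electric field vanishes in the fluid frame, so that $E=-v\times B$. The velocity, the field and the positive emissivity are arbitrary smooth functions of $\rho$.

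A \emph{model} is a metric (\ref{metric}) with finitely many disjoint disks. We compare models on the same screen and at the same inclination $0<\theta_0<\pi/2$. As in \cite{DGNY}, the images of different orders are considered separately and Faraday rotation is neglected.

Let $o$ be the direction to the observer. We choose right-handed axes $(e_x,e_y,o)$ such that the disk normal is $e_z=\cos\theta_0\,o+\sin\theta_0\,e_y$. The ray which arrives at the polar screen coordinates $(b,\varphi)$ lies in the plane of $o$ and $u=\cos\varphi\,e_x+\sin\varphi\,e_y$. Its angular position $e_r$, angular direction of motion $e_\tau$ and propagation direction $k$ are
\begin{equation}
e_r=\cos\psi\,o+\sin\psi\,u,\quad e_\tau=\sin\psi\,o-\cos\psi\,u,\quad k=\cos\alpha\,e_r+\sin\alpha\,e_\tau .
\end{equation}
The ray crosses the equatorial plane when $e_r\cdot e_z=0$. There we write $e_\tau=\cos\chi\,e_\phi+\sin\chi\,e_z$. Evaluating $\cos\chi=(e_r\times e_\tau)\cdot e_z$ and $\sin\chi=e_\tau\cdot e_z$, we obtain
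\begin{equation}\label{chi}
\cot\psi=-\tan\theta_0\sin\varphi,\qquad \cos\chi=-\sin\theta_0\cos\varphi,\qquad \sin\chi=\frac{\cos\theta_0}{\sin\psi}.
\end{equation}
The image of order $n$ corresponds to $|\psi-\pi/2-n\pi|\leq\theta_0$, and $n=0$ is the direct image.

The relations (\ref{chi}) do not involve the metric. The mirror points $\varphi$ and $\pi-\varphi$ have the same $(b,\psi)$. Hence they come from the same ring with the same $\alpha$, and differ only in the sign of $\cos\chi$.

In the fluid frame the polarization is orthogonal to the photon direction and to the magnetic field. Covariantly this reads $f_\mu\propto F_{\mu\nu}p^\nu$, so in the static frame $f$ is the transverse part of $E+k\times B$. We project it on
\begin{equation}
e_\parallel=\sin\alpha\,e_r-\cos\alpha\,e_\tau,\qquad e_\perp=e_\tau\times e_r .
\end{equation}
Reflection in the plane of the ray is an isometry. Therefore $e_\perp$ is parallel transported, and so is $e_\parallel$ up to multiples of $p^\mu$. At the observer these vectors become $u$ and $o\times u$. The observed polarization thus makes the angle $\eta=\arg(f_\parallel+if_\perp)$, modulo $\pi$, with the radial direction on the screen, and the electric vector position angle is $\varphi+\eta$.

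Since $f_\parallel=E_\parallel-B_\perp$ and $f_\perp=E_\perp+B_\parallel$, we can write $f_\parallel+if_\perp=G\cdot(e_\parallel+ie_\perp)$ with $G=E+iB$. Inserting the basis vectors and using eq.~(\ref{s}) gives $f_\parallel+if_\perp=Z\sin\alpha$, where
\begin{equation}\label{Z}
Z=c_0+c_+e^{s-i\chi}+c_-e^{-s+i\chi},\qquad c_0=G_r,\qquad c_\pm=\mp\tfrac12\left(G_\phi\pm iG_z\right).
\end{equation}
Thus $\eta=\arg Z$, and $Z$ is holomorphic in $s-i\chi$. We will need two properties of the coefficients:
\begin{equation}\label{nondeg}
c_0^2-4c_+c_-=E^2-B^2\neq0,\qquad (c_+,c_-)\neq(0,0)\ \text{ if }\ v_\phi\neq0 .
\end{equation}
The second holds because $c_\pm=0$ forces $B$ to be radial and $E_z=v_\phi B_r$ to vanish.

For a known spectral index $\kappa>-1$, the polarized intensity is proportional to $\delta^{3+\kappa}\,l_p\,(\sin\zeta)^{1+\kappa}$ \cite{Narayan}. Here $\delta=N/[\gamma(1-v\cdot k)]$ is the redshift, $l_p\propto(1-v\cdot k)/|k_z|$ is the path length in the disk, and the pitch angle satisfies $\sin\zeta\propto|f|/(1-v\cdot k)$. The omitted factors depend only on $\rho$. Therefore
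\begin{equation}\label{P}
|P|=J(\rho)\,\frac{|Z\sin\alpha|^{1+\kappa}}{|\sin\alpha\sin\chi|\,\left(1-v_r\cos\alpha-v_\phi\sin\alpha\cos\chi\right)^{3+2\kappa}} .
\end{equation}
The lapse $N$ and the emissivity enter only through the single function $J>0$.

For equatorial and for vertical fields, the two cases considered in \cite{DGNY}, eq.~(\ref{Z}) can be inverted explicitly. We set
\begin{equation}
\begin{array}{lll}
T=\tan\eta, & (A,C,D)=(B_\phi,\ v_rB_\phi-v_\phi B_r,\ B_r) & \text{(equatorial field)},\\[1mm]
T=-\cot\eta, & (A,C,D)=(v_r,\ 1,\ -v_\phi) & \text{(vertical field)}.
\end{array}
\end{equation}
In both cases the real and imaginary parts of $Z$ give
\begin{equation}\label{T}
T=\frac{\cos\chi\,(A\cos\alpha-C)-D\sin\alpha}{\sin\chi\,(A-C\cos\alpha)} .
\end{equation}
Let $T_+$ be the value at a screen point with $\cos\varphi>0$, and $T_-$ the value at its mirror point. With $\chi$ evaluated at the first point, we form the observables
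\begin{equation}\label{obs}
\mu=\frac{T_+-T_-}{2}\tan\chi,\qquad
\sigma=\frac12\ln\left|\frac{1+\mu}{1-\mu}\right|,\qquad
Q=\frac{(T_++T_-)^2\sin^2\chi}{4(1-\mu^2)} .
\end{equation}

\begin{theorem}\label{th:line}
Let the field be equatorial or vertical, with $A^2\neq C^2$, and put $\omega=\frac12\ln|(A+C)/(A-C)|$. On all the images of a ring, of any order and from either side of a throat, we have
\begin{equation}\label{line}
b\cosh(\sigma+\omega)=h,\qquad Q=\frac{D^2}{A^2-C^2}.
\end{equation}
Any two mirror pairs on these images with $\Delta=\sigma_1-\sigma_2\neq0$ give the optical radius of the ring:
\begin{equation}\label{twopoint}
h=\frac{b_1b_2\,|\sinh\Delta|}{\sqrt{2b_1b_2\cosh\Delta-b_1^2-b_2^2}} .
\end{equation}
\end{theorem}

\begin{proof}
The part of eq.~(\ref{T}) which is odd in $\cos\chi$ gives $\mu=(A\cos\alpha-C)/(A-C\cos\alpha)$. Hence
\[
\frac{1+\mu}{1-\mu}=\frac{A-C}{A+C}\cot^2\frac\alpha2,\qquad 1-\mu^2=\frac{(A^2-C^2)\sin^2\alpha}{(A-C\cos\alpha)^2}.
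\]
The first relation says that $\sigma=s-\omega$. The second, combined with the even part of eq.~(\ref{T}), gives $Q$. Both results extend by continuity to the points where $T$ is infinite. Finally $\Delta=s_1-s_2$, and eq.~(\ref{twopoint}) follows by inserting $\cosh s_j=h/b_j$ in the identity
\[
2\cosh s_1\cosh s_2\cosh\Delta-\cosh^2s_1-\cosh^2s_2=\sinh^2\Delta .\qedhere
\]
\end{proof}

Eq.~(\ref{twopoint}) uses four polarization angles and two apparent radii, and contains no parameter of the plasma. It can be applied on an edge of the disk, or on a level curve of $Q$, which is the image of a ring wherever $dQ\neq0$.

The inversion becomes pointwise when $\omega=0$. This covers the equatorial fields aligned with the flow used in \cite{DGNY}, for which $C=0$, and circular flows in a vertical field, for which $A=0$. Then $\sigma=s$, and eq.~(\ref{rays}) yields
\begin{equation}\label{pointwise}
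h=b\cosh\sigma,\qquad h'=-\frac{\partial_\psi\sigma}{\cosh\sigma},\qquad \partial_\psi\rho=-h\sinh\sigma ,
\end{equation}
where the derivatives are taken along a circle $b=\text{const}$ on the screen.

\section{Linear polarization as a probe of wormhole spacetime}

\subsection{Direct images}

We now allow any orientation of the magnetic field. Let $\Gamma(\rho)$ be the part of the direct image of the ring $\rho$ on which $\cos\alpha>0$. It is the arc $\psi=\Psi(\rho,b)$ with $|\psi-\pi/2|<\theta_0$, taken on both halves of the screen. The following two lemmas are proved in the appendix.

\begin{lemma}\label{lem:sep}
For a regular ring the arc $\Gamma(\rho)$ is not empty. If a trigonometric polynomial in $\chi$, whose coefficients are analytic algebraic functions of $b$, vanishes on a subarc of $\Gamma(\rho)$ and on its mirror image, then all its coefficients vanish.
\end{lemma}

In other words, $b$ and $\chi$ can be treated as independent variables, although they are related along the arc. At a fixed screen point with $\cos\alpha>0$, the angle $\eta$ depends on six parameters. These are $h$ and the class $[G]\in\mathbb{RP}^5$ of $G\in\mathbb C^3$ modulo real factors.

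\begin{lemma}\label{lem:ring}
Consider a regular ring $\rho$ with $v_\phi\neq0$.
\begin{itemize}
\item[(i)] Suppose that in a second model $\Gamma(\rho)$ lies in the direct image of a single ring and carries the same polarization directions. Then that ring has the same $h$ and $[G]$, and the angles $\alpha$ agree on a subarc.
\item[(ii)] There are six points of $\Gamma(\rho)$ at which the angles $\eta$ have an invertible Jacobian with respect to $(h,[G])$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{th:unique}
Let a model contain a disk of regular rings with $v_\phi\neq0$. Let the direct image of a second, arbitrary model cover the same region of the screen and have the same polarization directions. Then, after a translation of $\rho$, the second model has a disk on the same interval, and on it
\begin{equation}
\tilde h=h,\qquad (\tilde E,\tilde B)=\lambda(\rho)\,(E,B)
\end{equation}
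with real $\lambda\neq0$. If the polarized intensities also agree, then $\tilde v=v$.
\end{theorem}

\begin{proof}
We match the outer edges first and then move inwards ring by ring.

\emph{The outer edge.} We have $\partial_\psi\rho<0$ on $\Gamma(\rho_{\rm out})$, so this arc lies in the boundary of the illuminated region. In the second model the emission radius on it must then take values in the finite set of disk edges. By continuity it is constant, and we translate it to $\rho_{\rm out}$. By Lemma \ref{lem:ring}(i), $\cos\tilde\alpha>0$ on a subarc. Hence $\tilde\Psi(\rho_{\rm out},b)=\Psi(\rho_{\rm out},b)$ on an interval of $b$, and the two power series (\ref{Psi}) coincide.

\emph{The matched rings.} Suppose that $\tilde h=h$ on $[\rho_0,\rho_{\rm out}]$ for some $\rho_0$ in the disk. By eq.~(\ref{Psi}), the series $\tilde\Psi(\rho,\cdot)$ and $\Psi(\rho,\cdot)$ coincide for every $\rho$ in this interval. Thus $\Gamma(\rho)$ is the same arc in both models. It is illuminated, so the ring $\rho$ emits in the second model too. Lemma \ref{lem:ring}(i) gives $[\tilde G]=[G]$ there.

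\emph{The inward step.} Let $\rho_0>\rho_{\rm in}$, and choose six points $(b_j,\psi_j)$ on $\Gamma(\rho_0)$ as in Lemma \ref{lem:ring}(ii). For each point we keep $b_j$ and the half of the screen fixed. By the inverse function theorem, the map
\[
(\psi_1,\dots,\psi_6,h,[G])\mapsto(\psi_1,\dots,\psi_6,\eta_1,\dots,\eta_6)
\]
defined by eqs.~(\ref{s}), (\ref{chi}) and (\ref{Z}) has a smooth local inverse. We insert in this inverse the observed angles $\eta_j=\eta(b_j,\psi_j)$, extended smoothly across the edge if $\rho_0=\rho_{\rm out}$. This expresses $h$ as a smooth function $H(\psi_1,\dots,\psi_6)$, which is the same for both models.

The parameters $(h,[G])$ of the two models agree at $\rho_0$ and are continuous. They therefore stay in the range of the local inverse for $\rho$ slightly below $\rho_0$. In each model the functions $\psi_j(\rho)=\Psi(\rho,b_j)$ then satisfy $h(\rho)=H(\psi_1(\rho),\dots,\psi_6(\rho))$, and by eq.~(\ref{Psi}) they solve
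\begin{equation}\label{strip}
\frac{d\psi_j}{d\rho}=-\frac{b_j}{H\sqrt{H^2-b_j^2}},\qquad j=1,\dots,6 .
\end{equation}
The rings involved do emit in the second model, since the points with slightly larger $\psi_j$ are illuminated. The system (\ref{strip}) is closed and smooth, and the initial values agree. Hence the solutions agree, and $\tilde h=h$ slightly below $\rho_0$.

\emph{The whole disk.} The set of $\rho_0$ in the disk for which $\tilde h=h$ on $[\rho_0,\rho_{\rm out}]$ contains $\rho_{\rm out}$. It is open by the inward step. It is closed by continuity and by the compactness of the disks of the second model. Therefore it is the whole disk. The screen is dark just beyond $\Gamma(\rho_{\rm in})$ and $\Gamma(\rho_{\rm out})$, so the second disk ends at the same radii.

\emph{The velocity.} If the intensities agree, eq.~(\ref{P}) shows that $1-\tilde v\cdot k$ is a constant multiple of $1-v\cdot k$ on each arc $\Gamma(\rho)$. The functions $1$, $\cos\alpha$ and $\sin\alpha\cos\chi$ are linearly independent there, because the second is not constant and the third is odd under the mirror map. Hence $\tilde v=v$.
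\end{proof}

The second model is not assumed to be analytic or to have a photon sphere, and its field may have any orientation. Its plasma may vary with the radius in any smooth way.

\begin{corollary}
No traversable wormhole with real-analytic $h$ reproduces the polarization directions in the direct image of a Schwarzschild disk with $v_\phi\neq0$, whatever its mass, magnetic field, flow and emissivity.
\end{corollary}

\begin{proof}
Otherwise the two functions $h$ would agree on an interval after a translation. Both are analytic on the real line, so they would agree everywhere. But as $\rho\to-\infty$ we have $h'\to-1$ for the wormhole and $h'\to-\infty$ for the black hole.
\end{proof}

Thus the few percent agreement found in \cite{DGNY} cannot be made exact for a disk by enlarging the analytic family of metrics or by changing the plasma. Eq.~(\ref{obs}) shows why the distinction is nevertheless difficult at small inclination. For an aligned equatorial field, on the horizontal axis of the direct image, it gives
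\begin{equation}
\tan\eta_{\rm left}-\tan\eta_{\rm right}=2\tan\theta_0\cos\alpha .
\end{equation}
An error $\epsilon$ in each tangent produces an error of at most $\epsilon\cot\theta_0$ in $\cos\alpha$. At $\theta_0=0$ each ring supplies a single angle, which can be absorbed in $B_r/B_\phi$. A non-zero inclination is therefore necessary in Theorem \ref{th:unique}.

\subsection{Indirect images}

Theorem \ref{th:line} holds for all orders with the same $h$, $\omega$ and $Q$. The indirect images thus provide consistency tests, and a second value of $b$ in eq.~(\ref{twopoint}). They do not supply the missing function $N$. Conformally related metrics have the same light rays, and differ in brightness only once the emissivity is prescribed, as for example in \cite{Qu}. Since a throat is a property of $R=Nh$, this leads to an exact degeneracy.

\begin{theorem}\label{th:twin}
Consider a traversable wormhole with disks on one or both sides of its throat, and let $R'>0$ on $[\rho_1,\infty)$. There is a black hole model with a regular horizon, no throat, and the same metric for $\rho\geq\rho_1$, whose polarized images coincide with those of the wormhole in direction and intensity for all orders and all inclinations.
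\end{theorem}

\begin{proof}
Let $m_0$ be the global minimum of $h$. Choose $\rho_*$ below $\rho_1$, below all the disks, and below a point where $h=m_0$. Take the Schwarzschild functions $h_S$ and $R_S$ for a mass with $2M<R(\rho_1)$. As $\rho\to-\infty$ we have $h_S\to\infty$ and $R_S\to2M$. Hence there is $\rho_2<\rho_*$ such that $h_S>m_0$ and $R_S<R(\rho_1)$ for $\rho\leq\rho_2$.

Choose a smooth $\tilde h\geq m_0$ equal to $h_S$ for $\rho\leq\rho_2$ and to $h$ for $\rho\geq\rho_*$. Choose a smooth $\tilde R$ with $\tilde R'>0$, equal to $R_S$ for $\rho\leq\rho_2$ and to $R$ for $\rho\geq\rho_1$. The metric with $\tilde N=\tilde R/\tilde h$ has no throat, and it is exactly Schwarzschild near its horizon.

The rays of the two metrics coincide for $\rho\geq\rho_*$. A backward ray which crosses $\rho_*$ has $b<m_0$, so it never returns in either spacetime. We place the disks at the same $\rho$ with the same $v$ and $B$, and choose the emissivity so that $\tilde J=J$. Eqs.~(\ref{Z}) and (\ref{P}) then give identical images.
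\end{proof}

The twin can even be an exact solution of the Einstein--Maxwell equations. For the extremal Reissner--Nordstr\"om black hole, with $w=r-M>0$, we have
\begin{equation}
h=\frac{(w+M)^2}{w},\qquad \rho=w-\frac{M^2}{w}+2M\ln\frac wM .
\end{equation}
The Couch--Torrence inversion $w\to M^2/w$ \cite{CT} preserves $h$ and reverses $\rho$. Keeping this $h$ and taking $N=1-M/h$, we obtain a symmetric traversable wormhole of mass $M$, with $R=h-M$ and a throat at $R=3M$. It admits circular geodesics on both sides, with $v_\phi^2=M/h$. A disk beyond its throat has exactly the polarized images of a disk between the horizon and the photon sphere of the black hole.

\subsection{Double-disk wormholes}

The rings seen through the throat in \cite{DGNY} have a weaker twist and a higher intensity than those on the observer's side. Both effects reflect the small value of $\sin\alpha=b/h$. For an aligned equatorial field and $\theta_0\to0$, eq.~(\ref{T}) gives $\tan\eta=-(B_r/B_\phi)\,b/h$ in the direct image, while the path length in eq.~(\ref{P}) grows as $h/b$. By Theorem \ref{th:twin} neither these nor any other features of the polarized images establish a throat by themselves. Some information about the dynamics of the fluid is needed, and we show that very little is enough.

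Let $a$ be the $e_r$ component of the four-acceleration of the fluid. In the metric (\ref{metric}) it is
\begin{equation}
a=\frac{\gamma^2}{N}\left[\frac{v_r(\gamma v_r)'}{\gamma}+\frac{N'}{N}-v_\phi^2\frac{R'}{R}\right].
\end{equation}
Eliminating $N'/N=R'/R-h'/h$, we find
\begin{equation}\label{Rprime}
(1-v_\phi^2)\frac{R'}{R}=\frac{h'}{h}-\frac{v_r(\gamma v_r)'}{\gamma}+\frac{Na}{\gamma^2}.
\end{equation}
For circular motion this is the force law of optical geometry \cite{Abramowicz},
\begin{equation}\label{force}
a=g-\gamma^2v_\phi^2\,\frac{h'}{R},\qquad g=\frac{N'}{N^2},
\end{equation}
where $g$ is the acceleration needed to hold the fluid at rest, i.e.\ its weight per unit mass. We call a circular flow \emph{rotation supported} if $g\neq0$ and $a/g<1$. This includes Keplerian disks, for which $a=0$, and sub-Keplerian disks in which rotation carries any part of the weight.

\begin{theorem}\label{th:throat}
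Let two models have the same direct image, in extent, polarization direction and polarized intensity.
\begin{itemize}
\item[(i)] Suppose that the first model has a disk of regular rings with $v_\phi\neq0$, and that the flows in both models are geodesic. Then the two metrics agree on this disk up to a constant factor. If $R'<0$ somewhere on the disk, both spacetimes have a throat.
\item[(ii)] Suppose that the first model has a rotation supported disk beyond a throat, in a region where $R'<0$. Then the second spacetime has a throat, or else every ring of the corresponding disk is held by a non-gravitational force exceeding its weight, $\tilde a>\tilde g>0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Theorem \ref{th:unique} gives $\tilde h=h$ and $\tilde v=v$ on the disk. Eq.~(\ref{Rprime}) with $a=\tilde a=0$ then gives $\tilde R'/\tilde R=R'/R$, so $\tilde N/N$ is constant. The areal radius tends to infinity at the observer. Hence, if its derivative is negative at some point, it has a local minimum between that point and the observer.

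(ii) By eq.~(\ref{force}), the condition $a/g<1$ implies that $v_\phi\neq0$ and that $h'$ has the sign of $N'$. This is then also the sign of $R'=N'h+Nh'$, so $h'<0$ on the disk. The rings are therefore regular, and Theorem \ref{th:unique} applies. The second disk also moves on circles, with $\tilde h'<0$ and $\tilde v_\phi\neq0$. If the second spacetime has no throat, then $\tilde R'\geq0$. This forces $\tilde N'>0$, and eq.~(\ref{force}) gives $\tilde a>\tilde g>0$.
\end{proof}

Part (ii) holds for every smooth wormhole, every magnetic field and every emissivity. It excludes in particular the most natural imitation, gas plunging inside the photon sphere of a black hole, since the image itself shows that $\tilde v_r=0$.

When $\omega=0$ the test can be read off the polarization directions. For a rotation supported disk, eq.~(\ref{pointwise}) gives
\begin{equation}\label{sign}
\operatorname{sign}R'=-\operatorname{sign}\partial_\psi\sigma .
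\end{equation}
In the direct image $\psi$ increases towards the top of the screen. Thus, if $\sigma$ grows upwards along a circle $b=\text{const}$, the light has crossed a throat. Two mirror pairs on one circle, joined by an illuminated arc, suffice for this test.

For a Keplerian disk in a vertical field we also have $Q=-v_\phi^2$, and eq.~(\ref{Rprime}) becomes
\begin{equation}
d\ln R=\frac{d\ln(b\cosh\sigma)}{1+Q}.
\end{equation}
Together with eq.~(\ref{pointwise}), this gives the metric on the disk up to a constant factor from the polarization directions alone.

\section{Conclusion}

We have determined what the polarized image of a thin disk of regular rings reveals about the metric on the disk when the plasma is unknown. The direct image fixes the conformal geometry, the direction of the magnetic field and the velocity. Its similarity for analytic wormholes and the Schwarzschild black hole is therefore never exact at non-zero inclination. For equatorial and vertical fields the geometry follows from the left-right asymmetry of the polarization by elementary formulas.

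The conformal factor is invisible in the images of every order. For this reason the radiation through the throat is not by itself a signature of a horizonless object. It does establish a throat as soon as the emitting fluid is known to move freely or to receive some support from its rotation. No image of this kind can exclude a horizon hidden beyond the last emitter.

The results assume a static spherical geometry, a thin stationary axisymmetric disk of known orientation, separated image orders and no Faraday rotation. Theorem \ref{th:unique} concerns exact data. We have not bounded the effect of noise for a general field, and we make no claim that present instruments can carry out the test. Rotating wormholes lack the mirror symmetry used here and remain an open problem.

\section{Appendix}

\subsection*{A. Lensing properties of the regular rings}

We prove Lemma \ref{lem:sep}. At a photon sphere $\rho_c$ we have $h^2-h^2(\rho_c)=O\big((\rho-\rho_c)^2\big)$. The integral in eq.~(\ref{Psi}) therefore diverges there for $b=h(\rho_c)$.

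In case (a), monotone convergence shows that $\Psi(\rho,b)$ increases from $0$ to $\infty$ as $b$ runs over $(0,m(\rho))$. Hence $\Gamma(\rho)$ is not empty.

In case (b), we label the rays leaving the ring by $\alpha\in(0,\alpha_c)$, where $\alpha_c=\pi-\arcsin[h(\rho_c)/h(\rho)]$. All of them stay outside $\rho_c$ and escape. The angle swept up to a fixed large radius is analytic in $\alpha$, since eqs.~(\ref{rays}) are analytic and the rays cross that radius transversally. The remaining angle is analytic by eq.~(\ref{Psi}). As $\alpha\to\alpha_c$ the turning point tends to $\rho_c$, and the total angle diverges by Fatou's lemma. Moreover, $\partial_\psi\alpha=h'\leq1$ implies $\psi\geq\alpha$. The rays with $\alpha<\pi/2$ thus realize every $\psi\in(0,\pi/2)$, and $\Gamma(\rho)$ is not empty.

In both cases the swept angle is an unbounded analytic function $\psi(\alpha)$ on an interval, and it equals $\Psi(\rho,h\sin\alpha)$ for $\alpha<\pi/2$. We claim that $\sin\Psi$ is not an algebraic function of $b$ on any interval. Otherwise $p(b,\sin\Psi)=0$ for a non-zero polynomial $p(b,y)$. Dividing by a power of $y$, we may assume that $p(b,0)\not\equiv0$. By analyticity $p(h\sin\alpha,\sin\psi(\alpha))=0$ on the whole range of $\alpha$. Since $\sin\psi(\alpha)$ has infinitely many zeros, $p(b,0)$ has infinitely many roots, which is a contradiction.

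By eq.~(\ref{chi}), $\sin\chi$ is then not algebraic in $b$ along any subarc of $\Gamma(\rho)$. A trigonometric polynomial can be written as $p_1(\sin\chi)+\cos\chi\,p_2(\sin\chi)$ with polynomials $p_1$ and $p_2$. If it vanishes for both signs of $\cos\chi\neq0$, then $p_1(\sin\chi)=p_2(\sin\chi)=0$ along the subarc. The coefficients are algebraic in $b$, so they must all vanish. \qed

\subsection*{B. Polarization along a single ring}

We prove Lemma \ref{lem:ring}.

(i) Let $\tilde Z$ be the function (\ref{Z}) of the second model, with coefficients $d_0,d_\pm$ and with $\tilde h=b\cosh\tilde s$. We restrict to a subarc on which $\tilde s\neq0$. There $e^{s}$ and $e^{\tilde s}$ are analytic algebraic functions of $b$. Equality of the polarization directions means that $Z\overline{\tilde Z}$ is real. By Lemma \ref{lem:sep} it is real for all $\chi$. The second and first harmonics in $\chi$ give
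\begin{align}
c_-\bar d_+\,e^{\tilde s-s}&=\bar c_+d_-\,e^{s-\tilde s},\label{second}\\
c_-\bar d_0\,e^{-s}+c_0\bar d_+\,e^{\tilde s}&=\bar c_+d_0\,e^{s}+\bar c_0d_-\,e^{-\tilde s}.\label{first}
\end{align}

Suppose that $s-\tilde s$ is not constant. Eq.~(\ref{second}) then gives $c_-d_+=c_+d_-=0$. By eq.~(\ref{nondeg}) one of $c_\pm$ is non-zero, so $d_+d_-=0$, and consequently $d_0\neq0$. There are three cases.
\begin{itemize}
\item If $d_+=d_-=0$, eq.~(\ref{first}) forces $c_+=c_-=0$.
\item If $d_+\neq0$, then $d_-=c_-=0$ and $c_+\neq0$. Eq.~(\ref{first}) becomes $c_0\bar d_+e^{\tilde s}=\bar c_+d_0e^{s}\neq0$, so $s-\tilde s$ is constant.
\item If $d_-\neq0$, then $d_+=c_+=0$ and $c_-\neq0$. Eq.~(\ref{first}) again makes $s-\tilde s$ constant.
\end{itemize}
Each case is contradictory, so $s-\tilde s$ is constant. Since $ds/db=-\coth s/b$, and likewise for $\tilde s$, it follows that $\tilde s=s$ and $\tilde h=h$. Now $Z/\tilde Z$ is a meromorphic function of $s-i\chi$ which is real on an open set. It is therefore a real constant, and $[\tilde G]=[G]$.

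(ii) Consider a variation $(\delta h,\delta G)$ which leaves $\eta$ unchanged to first order at all the points of $\Gamma(\rho)$ where $Z\neq0$. At fixed $b$ we have $\delta s=(\delta h/h)\coth s$. Let $Y$ be the function (\ref{Z}) built from $\delta G$. Then
\begin{equation}\label{linear}
\frac{\delta h}{h}\,\coth s\ \mathrm{Im}\big(\bar Z\,\partial_sZ\big)+\mathrm{Im}\big(\bar Z\,Y\big)=0 .
\end{equation}
By Lemma \ref{lem:sep} this holds for all $\chi$, and by analyticity for all $s>0$.

If $\delta h\neq0$, the limit $s\to0$ shows that $\bar Z\partial_sZ$ is real for $s=0$ and all $\chi$. Its second harmonic gives $c_-\bar c_+=0$, so that $c_0\neq0$ by eq.~(\ref{nondeg}). Its first harmonic gives $c_-\bar c_0=-\bar c_+c_0$. Together these imply $c_+=c_-=0$, contrary to eq.~(\ref{nondeg}).

Thus $\delta h=0$. By eq.~(\ref{linear}) the meromorphic function $Y/Z$ is real on an open set, and hence constant. So $\delta G$ is a real multiple of $G$, and $[G]$ does not vary. The differentials of $\eta$ at the points of $\Gamma(\rho)$ therefore span the six-dimensional cotangent space of the parameters, and six of them form a basis. \qed

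\end{document}
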